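# On the Polynomial Hardness of Train Routing and Min-Max Disjoint Paths in Acyclic Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trains that share a track must keep a minimum headway. When this headway is large, minimising the arrival time of the last train becomes the min-max disjoint paths problem: find $k$ arc-disjoint $s$-$t$-paths whose longest member is as short as possible. Bhaskar et al. (ESA 2025) gave an $O(\log k)$-approximation for series-parallel graphs and asked whether it extends to directed acyclic graphs, where the best known lower bound was almost logarithmic. We show that it does not. On acyclic graphs, both problems are NP-hard to approximate within $k^{1/6-\varepsilon}$, and they admit no $k^{1/3-\varepsilon}$-approximation unless NP = ZPP.

These bounds already hold for the multi-level bottleneck assignment problem, for which we also prove NP-hardness of a $b^{1/2-\varepsilon}$-approximation, where $b$ is the number of layers. We complement this by a deterministic algorithm for that problem with ratio $O(\min\{\sqrt{b\log k},\sqrt k\log k\})$. Hence, when $k$ is polynomial in $b$, the optimal exponent of $b$ is exactly $1/2$.

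## 1 Introduction

A train timetable assigns a route and a schedule to each train, and it must separate any two trains on the same track by a safety interval, the *headway*. Bhaskar, Eickhoff, Kauther, Matuschke, Peis and Vargas Koch [3] isolated this constraint in the problem Train Makespan Optimization (TMO). They proved that, up to an arbitrarily small loss, TMO is exactly as approximable as the classical Min-Max Disjoint Paths problem (MinMaxDP).

Our aim is to understand how well these problems can be approximated in directed acyclic graphs (DAGs). A minimum-cost flow gives a $k$-approximation for MinMaxDP with $k$ paths, whereas the known lower bounds are below $\log k$. We show that the right order of magnitude is a power of $k$.

### 1.1 Model

Let $D=(V,A)$ be a digraph with $m=|A|$ arcs, travel times $\tau_a\in\mathbb Z_{\ge0}$, a source $s$ and a sink $t$. We write $[k]=\{1,\dots,k\}$.

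In **TMO**, each of $d$ trains must travel from $s$ to $t$, starting no earlier than time $0$. Trains may wait at nodes, and two trains that use the same arc must enter it at least $\Delta$ time units apart. The goal is to minimise the last arrival time.

In **MinMaxDP**, we look for $k$ pairwise arc-disjoint $s$-$t$-paths that minimise the largest travel time of a path.

In **Multi-level Bottleneck Assignment (MLBA)**, we are given layers $V_1,\dots,V_b$ of $k$ nodes each, arcs leading from each layer to the next, and node weights $w(v)\in\mathbb Z_{\ge0}$. A solution consists of a perfect matching between every two consecutive layers. These matchings form $k$ paths, and the goal is to minimise the largest weight of a path. We always assume that a solution exists, and we denote the optimal value by OPT.

### 1.2 The min-max disjoint paths problem

Li, McCormick and Simchi-Levi [11] showed that MinMaxDP is NP-hard already for $k=2$. For constant $k$, it has an FPTAS on DAGs [8].

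For unbounded $k$, most work concerns the special case MLBA, which Carraresi and Gallo [4] introduced for rostering bus drivers. If consecutive layers are completely connected, there is a greedy $2$-approximation [9] and a PTAS [5]. For arbitrary arcs, Dokka, Kouvela and Spieksma [7] proved that $2$ is the best possible ratio when $b=3$. Dokka and Goerigk [6] ruled out ratios below $b/3+1$ for every fixed $b$ divisible by three, using instances whose size is exponential in $b$. For general $b$, we are not aware of a guarantee asymptotically better than the trivial $\min\{k,b\}$.

Bhaskar et al. [3] deduced from the construction in [6] that MinMaxDP in DAGs has no $\log^{1-\varepsilon}k$-approximation unless NP has quasi-polynomial algorithms. They also gave an $O(\log k)$-approximation for series-parallel graphs. Their first open question is whether this guarantee extends to all DAGs, where it would essentially match the lower bound. Our main result gives a negative answer.

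**Theorem 1.** *For every $\varepsilon>0$, it is NP-hard to approximate*

1. *MinMaxDP in DAGs within $k^{1/6-\varepsilon}$ or within $m^{1/8-\varepsilon}$;*
2. *TMO in DAGs within $d^{1/6-\varepsilon}$ or within $m^{1/8-\varepsilon}$;*
3. *MLBA within $k^{1/6-\varepsilon}$ or within $b^{1/2-\varepsilon}$, even if all weights are in $\{0,1\}$, all in- and out-degrees are at most two, and $k\le b^4$.*

### 1.3 Contributions and overview

**Polynomial hardness.** We view the paths as tokens that are permuted from layer to layer (Section 2). The tokens travel on a ring for $T$ rounds. Each carries a coin that determines its direction, and pays a toll in every round that it ends in a zone of width about $\sqrt T$. In each round, a solution must commit to a truth assignment for a given formula.

A satisfying assignment leaves all coins unchanged. Every token then keeps its direction, crosses the zone at most once, and pays $O(\sqrt T)$. Any other assignment scrambles the coins. If the formula is unsatisfiable, some tokens therefore behave like random walks, linger in the zone, and pay $\Omega(T)$. The instance has size polynomial in $T$, which yields Theorem 1 (Section 3). The proof does not use the PCP theorem.

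Forcing a common choice on many tokens by one long alternating cycle is an idea that already appears in [6]. Programs of controlled permutations go back to Barrington [2]. Our scrambling uses polynomial fingerprints and the quadratic character, both familiar from small-bias sample spaces [1].

**A stronger bound by a randomised reduction.** Scrambling differently at each position of the ring saves many tokens. This raises the lower bounds to $k^{1/3-\varepsilon}$ and $m^{1/5-\varepsilon}$, assuming NP $\ne$ ZPP (Theorem 8 in Section 4).

**An approximation algorithm for MLBA.** We round the natural path relaxation layer by layer and obtain the ratio $O(\min\{\sqrt{b\log k},\sqrt k\log k\})$ (Theorem 10 in Section 5). Thus the exponent of $b$ in Theorem 1 is optimal. The linear lower bound of [6] is consistent with this, because there $\log k$ grows linearly with $b$. The first bound adapts the forward-backward martingale decomposition of Lyons and Zheng [13], see also [15]. The second follows the concave-curve method of Lovász and Simonovits [12].

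## 2 Permutation programs

A *program* acts on a finite set $\Omega$ of *slots*, each of which initially holds one *token*. It is a sequence of instructions of three kinds.

- A *move* applies a given permutation of $\Omega$ to the tokens.
- A *switch* is given by a permutation $\gamma$ with at most one nontrivial cycle. One may choose between applying $\gamma$ and doing nothing.
- A *toll* charges one unit to every token in a given set of slots. We require that each toll directly follows a move.

A *run* fixes a choice at every switch. Its *cost* is the largest total amount paid by a single token.

**Lemma 2.** *A program with $k$ slots and $b-1$ moves and switches can be converted in polynomial time into an MLBA instance with $b$ layers of $k$ nodes, weights in $\{0,1\}$, and in- and out-degrees at most two. It can also be converted into instances of MinMaxDP with $k$ paths and of TMO with $k$ trains, on a DAG with $O(bk)$ arcs. In all three cases, OPT equals the minimum cost of a run.*

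*Proof.* Start with a copy of $\Omega$, and append another copy for each move and each switch. For a move $\pi$, connect $\omega$ to $\pi(\omega)$. For a switch $\gamma$, connect $\omega$ to $\omega$ and to $\gamma(\omega)$. The latter bipartite graph consists of isolated edges and at most one even cycle, so its only perfect matchings are the identity and $\gamma$. A toll puts weight one on the corresponding nodes of the current layer, and all other weights are zero. Solutions now correspond to runs, and path weights to payments.

The remaining steps are as in [3]. Replace each node $v$ by an arc with travel time $w(v)$, join $s$ to the first layer and the last layer to $t$, and give all other arcs travel time zero. Any $k$ arc-disjoint $s$-$t$-paths use each node arc exactly once, so they form an MLBA solution, and conversely.

For TMO, set $d=k$ and $\Delta=1+\sum_a\tau_a$. A routing in which two trains share an arc has makespan at least $\Delta$, and is therefore worse than an optimal routing on disjoint paths. ∎

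### 2.1 Controlled permutations

A switch controls only one cycle. Two switches control an arbitrary permutation, up to an error at one slot per cycle. We compose permutations from right to left.

**Lemma 3.** *Let $\pi$ be a permutation with nontrivial cycles $C_1,\dots,C_\ell$. Mark one slot $a_h$ in each $C_h$, and let $\sigma=(a_1\,a_2\,\cdots\,a_\ell)$, which is the identity if $\ell\le1$. There is a sequence of two switches whose possible effects are $\mathrm{id}$, $\sigma^{-1}$, $\pi\sigma$ and $\pi$.*

*Proof.* Take indices modulo $\ell$. The permutation $\pi\sigma$ sends $a_h$ to $\pi(a_{h+1})$ and agrees with $\pi$ on unmarked slots. Starting from $a_h$, it therefore runs through all of $C_{h+1}$ and arrives at $a_{h+1}$. Hence it has at most one nontrivial cycle. Use the switch $\sigma^{-1}$ followed by the switch $\pi\sigma$. ∎

Every run of this gadget thus selects a bit $x$ and has effect $\pi^x\sigma^e$ for some $e\in\{-1,0,1\}$. Both bits can be selected with $e=0$. Tokens on unmarked slots always move according to $\pi^x$.

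### 2.2 Testing an assignment

We reduce from positive 1-in-3-SAT, which is NP-complete [16]. The input is a matrix $M\in\{0,1\}^{q\times n}$ with at most three ones per row and no zero column. It is *satisfiable* if $Mx=\mathbf 1$ for some $x\in\{0,1\}^n$. Put $N=n+q$, and let $p\ge3$ be a prime. The entries of $Mx-\mathbf 1$ lie in $\{-1,0,1,2\}$. So if $M$ is unsatisfiable, then

$$Mx-\mathbf 1\neq0\ \text{ in }\mathbb F_p^q\qquad\text{for all }x\in\{0,1\}^n. \tag{1}$$

From now on, a slot is a pair $(C,c)$ consisting of a *cell* $C$ and a *coin* $c\in\mathbb F_p$. Suppose that each cell has a vector $r_C\in\mathbb F_p^q$. With $M_i$ the $i$-th column of $M$, define

$$\pi_i(C,c)=(C,\ c+\langle r_C,M_i\rangle).$$

The nontrivial cycles of $\pi_i$ are the sets $\{C\}\times\mathbb F_p$ with $\langle r_C,M_i\rangle\ne0$. In each of them we mark the slot $(C,0)$.

The *test* with vectors $(r_C)$ consists of the gadgets of Lemma 3 for $\pi_1,\dots,\pi_n$, followed by the move $(C,c)\mapsto(C,c-\langle r_C,\mathbf 1\rangle)$. A run of the test selects an assignment $x\in\{0,1\}^n$. We say that a token moves *ideally* if the test takes it from $(C,c)$ to

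$$(C,\ c+\langle r_C,Mx-\mathbf 1\rangle).$$

**Lemma 4.** *Every assignment is selected by a run of the test in which all tokens move ideally. In an arbitrary run selecting $x$, each cell $C$ has at most $n$ exceptional coins, depending only on $r_C$ and $x$, such that every token entering the test in $C$ with any other coin moves ideally.*

*Proof.* For the first claim, take $e=0$ in every gadget. For the second, call the coins $-\sum_{i'<i}x_{i'}\langle r_C,M_{i'}\rangle$ for $i\in[n]$ exceptional. By induction on $i$, a token with any other initial coin is on an unmarked slot when gadget $i$ begins, and so it moves according to $\pi_i^{x_i}$. ∎

## 3 Polynomial hardness in acyclic networks

### 3.1 The construction

Define $\chi:\mathbb F_p\to\{-1,1\}$ by $\chi(c)=1$ if $c$ is a square, including $c=0$, and $\chi(c)=-1$ otherwise. Then $\sum_c\chi(c)=1$, and

$$\sum_{c\in\mathbb F_p}\chi(c)\chi(c+a)\le1\qquad\text{for all }a\ne0. \tag{2}$$

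Indeed, the Legendre symbol $\eta$ satisfies $\sum_c\eta(c)\eta(c+a)=\sum_{c\ne0}\eta(1+a/c)=-1$. Since $\chi$ and $\eta$ differ only at $0$, the sum in (2) equals $-1+\eta(a)+\eta(-a)$.

For an integer $K\ge4$, set

$$T=\lfloor K^2/12\rfloor,\qquad Q=T+2K+2,\qquad \delta=q\,(1+\lfloor\log_2T\rfloor),$$

and choose a prime $p$ with $4(n+\delta)T\le p\le8(n+\delta)T$. A cell is a pair $(u,z)$ of a *position* $u\in\mathbb Z_Q$ and a *label* $z\in\mathbb F_p$. The *zone* is the set $B=\{-K,\dots,K\}$ of positions. Let $2^{\nu(j)}$ be the largest power of two dividing $j$.

The program has $T$ rounds. Round $j$ consists of

1. the test with vectors $r_{(u,z)}=z^{q\nu(j)}\,(1,z,\dots,z^{q-1})$, where $0^0=1$;
2. the move $(u,z,c)\mapsto(u+\chi(c),z,c)$;
3. a toll on all slots whose position is in $B$.

### 3.2 Analysis

**Lemma 5.** *If $M$ is satisfiable, some run has cost at most $2K+1$.*

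*Proof.* By Lemma 4, we can select a satisfying assignment in every round so that every test acts as the identity. A token starting at $(u,z,c)$ is then at position $u+j\chi(c)$ after round $j$. These $T$ positions are distinct because $Q>T$. Hence at most $2K+1$ of them lie in $B$. ∎

**Lemma 6.** *If $M$ is unsatisfiable, every run has cost at least $T/2$.*

*Proof.* Fix a run, and let $x^j$ be the assignment selected in round $j$. The ideal effect of this test is to add $F_j(z)$ to every coin with label $z$, where

$$F_j(z)=z^{q\nu(j)}\sum_{h=1}^q(Mx^j-\mathbf 1)_h\,z^{h-1}.$$

By (1), $F_j$ is a nonzero polynomial. All its exponents lie in $[q\nu(j),\,q\nu(j)+q-1]$. Put $G_j=F_1+\dots+F_j$.

*Choosing a label.* Let $1\le i<j\le T$. Between two integers with the same value of $\nu$ lies one with a larger value. So $\nu$ has a unique maximiser on $\{i+1,\dots,j\}$, and its monomials cannot cancel in $G_j-G_i$. Thus $G_j-G_i$ is a nonzero polynomial of degree less than $\delta$.

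For a uniformly random $z\in\mathbb F_p$, the expected number of ordered pairs $i\ne j$ in $[T]$ with $G_i(z)=G_j(z)$ is therefore at most $T^2\delta/p\le T$. Fix a label $z$ with at most $T$ such pairs.

*Ideal trajectories.* Consider the $p$ tokens that start at the slots $(0,z,c)$ for $c\in\mathbb F_p$. If token $c$ always moves ideally, its position after round $j$ is the residue modulo $Q$ of the integer

$$S_j(c)=\sum_{i=1}^j\chi(c+G_i(z)).$$

Expand $\sum_cS_j(c)^2$ as a sum over pairs $i,i'\le j$. At most $2T$ pairs satisfy $G_i(z)=G_{i'}(z)$, including the diagonal, and each contributes $p$. By (2), every other pair contributes at most $1$. Hence

$$\sum_cS_j(c)^2\le2Tp+T^2\le3Tp.$$

Consequently, the number of pairs $(j,c)$ with $|S_j(c)|>K$ is at most $T\cdot3Tp/K^2\le Tp/4$.

*Exceptional tokens.* The test vectors do not depend on the position, so neither do the exceptional coins of Lemma 4. A token that has moved ideally so far enters round $j$ with coin $c+G_{j-1}(z)$. Thus at most $n$ of our tokens deviate for the first time in any given round, and at most $nT\le p/4$ ever deviate.

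The remaining tokens pay at least $\frac34Tp-\frac14Tp=Tp/2$ in total. Since there are at most $p$ of them, one pays at least $T/2$. ∎

*Proof of Theorem 1.* Apply Lemma 2 to the program. The resulting instances have

$$k=Qp^2=O(N^2K^6\log^2K),\qquad b=(2n+2)T+1=O(NK^2),$$

and $m=O(bk)=O(N^3K^8\log^2K)$. By Lemmas 5 and 6, the optimal values in the two cases are separated by a factor of at least $T/(4K+2)=\Omega(K)$.

Take $K=N^C$ for an integer constant $C\ge2$. The reduction then runs in polynomial time, and for large $N$ we have

$$k\le K^{6+3/C},\qquad b\le K^{2+2/C},\qquad m\le K^{8+4/C}.$$

Since $b\ge T$, we also have $k\le b^4$ for large $N$. If $C$ is large enough in terms of $\varepsilon$, the gap exceeds each of $k^{1/6-\varepsilon}$, $b^{1/2-\varepsilon}$ and $m^{1/8-\varepsilon}$ for large $N$. ∎

**Remark 7.** All $s$-$t$-paths in our DAG have the same number $h$ of arcs. Replacing each arc $a$ by a path of $1+h\tau_a$ unit arcs turns a path of length $L$ into one of length $h(1+L)$. Hence the lower bounds in terms of $k$ and $d$, including those of the next section, also hold for unit travel times.

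## 4 A stronger bound by a randomised reduction

The construction above needs roughly $K^4$ slots per position. If different positions scramble independently, $O(K)$ slots suffice.

**Theorem 8.** *Let $\varepsilon>0$. Unless NP = ZPP, no polynomial-time algorithm approximates MLBA, or MinMaxDP in DAGs, within $k^{1/3-\varepsilon}$, or TMO in DAGs within $d^{1/3-\varepsilon}$. For the latter two problems, the same holds for the factor $m^{1/5-\varepsilon}$.*

Let $K\ge20N^2$, set $T=\lfloor K^2/(300N^2)\rfloor$ and $Q=T+2K+2$, and choose a prime $p$ with $3K+1\le p\le6K+2$. The cells are now just the positions $u\in\mathbb Z_Q$. The zone $B$ and the function $\chi$ are defined as before.

The $n$ nonzero polynomials $\sum_hM_{hi}z^{h-1}$ have at most $nq\le K$ roots altogether. We can therefore choose distinct elements $z_u\in\mathbb F_p$, for $u\in B$, that avoid all these roots. Put $r_u=(1,z_u,\dots,z_u^{q-1})$ for $u\in B$, and $r_u=0$ otherwise.

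In each gadget of the test, the marked slots are now exactly the slots $(u,0)$ with $u\in B$. We order them by $u=-K,\dots,K$. With this order, a gadget keeps every token of the zone inside the zone and changes its value of $|u|$ by at most one.

For $j\in[T]$ and $u\in B$, let the *shuffles* $\rho_{j,u}$ be independent, uniformly random permutations of $\mathbb F_p$. Outside $B$, let them be the identity. Round $j$ consists of

1. the move $(u,c)\mapsto(u,\rho_{j,u}(c))$;
2. the test with vectors $(r_u)$;
3. the move $(u,c)\mapsto(u,\rho_{j,u}^{-1}(c))$;
4. the move $(u,c)\mapsto(u+\chi(c),c)$, followed by a toll on the zone.

If $M$ is satisfiable, the first three steps can be made to act as the identity. Hence Lemma 5 holds for every outcome of the shuffles.

**Lemma 9.** *If $M$ is unsatisfiable, then with probability at least $3/4$ every run has cost $T$.*

*Proof (sketch).* We follow the sum of the squared positions of the tokens that start in the middle half of the zone. For a fixed run, this sum grows slowly, apart from a martingale term. That term is concentrated well enough for a union bound over all runs, so some token never leaves the zone. The complete proof is in Appendix A. ∎

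*Proof of Theorem 8.* Lemma 2 gives instances with $k=Qp=O(K^3)$, $b=O(K^2)$ and $m=O(K^5)$. The gap is $T/(2K+1)=\Omega(K/N^2)$. For $K=N^C$ with a large constant $C$, it exceeds $k^{1/3-\varepsilon}$ and $m^{1/5-\varepsilon}$.

Given an algorithm with one of these ratios, accept $M$ if the algorithm returns a solution of value less than $T$. Satisfiable inputs are always accepted. Unsatisfiable inputs are rejected with probability at least $1/2$, even allowing for the negligible error of sampling permutations from fair bits. Thus NP $\subseteq$ coRP, which implies NP = ZPP. ∎

## 5 Approximation algorithm for MLBA

**Theorem 10.** *MLBA has a deterministic polynomial-time approximation algorithm with ratio $O(\min\{\sqrt{b\log k},\ \sqrt k\log k\})$.*

Together with Theorem 1, this determines the optimal exponent in the number of layers.

**Corollary 11.** *Fix $C\ge4$. On instances with $k\le b^C$, MLBA can be approximated within $O(\sqrt{b\log b})$, but for no $\varepsilon>0$ within $b^{1/2-\varepsilon}$, unless P = NP.*

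### 5.1 Relaxation and rounding

We may assume that $k\ge2$ and $\mathrm{OPT}\ge1$. In this section, all paths run from $V_1$ to $V_b$. For an integer $L\ge1$, define rounded weights $\hat w(v)=\lfloor b\,w(v)/L\rfloor/b$. Every path $P$ satisfies

$$w(P)\le L\,(\hat w(P)+1). \tag{3}$$

Call $P$ *short* if $\hat w(P)\le1$. A *fractional solution* assigns values $\lambda_P\ge0$ to the short paths such that $\sum_{P\ni v}\lambda_P=1$ for every node $v$.

**Lemma 12.** *In polynomial time, one can find an integer $1\le L\le\mathrm{OPT}$ and a fractional solution for $L$ with support of polynomial size.*

*Proof.* Short paths correspond to paths in an acyclic network with nodes $(v,a)$, where $a\in\{0,1/b,\dots,1\}$ records the rounded weight collected so far. Fractional solutions can thus be found by a flow LP of polynomial size, followed by a path decomposition. This LP is feasible for every $L\ge\mathrm{OPT}$. Binary search yields a feasible $L$ such that $L=1$ or $L-1$ is infeasible. In both cases, $L\le\mathrm{OPT}$. ∎

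Fix such $L$ and $\lambda$, and let $y_{uv}=\sum_{P\ni(u,v)}\lambda_P$. Between any two consecutive layers, $y$ is a doubly stochastic matrix. Let $X_1,\dots,X_b$ be the Markov chain that starts uniformly in $V_1$ and has transition probabilities $y$. Every $X_i$ is uniform in $V_i$. Put $W=\sum_i\hat w(X_i)$.

**Lemma 13.** *Given a rational $\beta>1$, let $\theta=b\ln\beta$. In polynomial time, one can find a solution all of whose paths satisfy $\hat w(P)\le\theta^{-1}\ln\big(k\,\mathbb E[e^{\theta W}]\big)$.*

*Proof.* Every node lies on a short path, so $e^{\theta\hat w(v)}$ is a power of $\beta$ with an integer exponent at most $b$. For $v\in V_i$, we can therefore compute

$$F(v)=\mathbb E\big[e^{\theta(\hat w(X_i)+\dots+\hat w(X_b))}\ \big|\ X_i=v\big]$$

exactly by backward recursion.

Suppose that the paths have been built up to layer $i$. Let $a(u)$ be the rounded weight of the path ending in $u$, excluding $u$ itself, and set $\Phi_i=\sum_{u\in V_i}e^{\theta a(u)}F(u)$. For $i<b$,

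$$\Phi_i=\sum_{u,v}y_{uv}\,e^{\theta(a(u)+\hat w(u))}F(v).$$

Extend the paths by a minimum-cost perfect matching for the arc costs $e^{\theta(a(u)+\hat w(u))}F(v)$. Its cost equals $\Phi_{i+1}$, and it is at most $\Phi_i$ by the Birkhoff–von Neumann theorem. In the end, $\sum_Pe^{\theta\hat w(P)}=\Phi_b\le\Phi_1=k\,\mathbb E[e^{\theta W}]$. ∎

### 5.2 Two bounds on the weight of the chain

The chain may switch between short paths in every step, so $W$ can be large. To control it, write $P^v$ for the part of $P$ from $v$ onwards, including $v$. Define

$$g(v)=\sum_{P\ni v}\lambda_P\,\hat w(P^v),\qquad g(u,v)=\frac1{y_{uv}}\sum_{P\ni(u,v)}\lambda_P\,\hat w(P^v),$$

with $g(u,v)=0$ if $y_{uv}=0$. All these values lie in $[0,1]$, and $g=\hat w$ on $V_b$. Grouping paths by their next or previous arc gives

$$g(u)=\hat w(u)+\sum_vy_{uv}\,g(u,v),\qquad g(v)=\sum_uy_{uv}\,g(u,v) \tag{4}$$

for $u\notin V_b$ and $v\notin V_1$.

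**Lemma 14.** *For every $\theta>0$, we have $\mathbb E[e^{\theta W}]\le e^{\theta+\theta^2b/2}$.*

*Proof.* Let $\bar g=g-\hat w$, which vanishes on $V_b$. Rearranging $W=\sum_i(g(X_i)-\bar g(X_i))$ gives $W=g(X_1)+W^++W^-$, where

$$W^+=\sum_{i<b}\big(g(X_i,X_{i+1})-\bar g(X_i)\big),\qquad W^-=\sum_{i<b}\big(g(X_{i+1})-g(X_i,X_{i+1})\big).$$

By the first identity in (4), the $i$-th term of $W^+$ has mean zero given $X_1,\dots,X_i$. As all marginals are uniform, the reversed chain moves from $v$ to $u$ with probability $y_{uv}$. By the second identity, the $i$-th term of $W^-$ therefore has mean zero given $X_{i+1},\dots,X_b$.

Under the respective conditioning, each term lies in an interval of length one. Hoeffding's lemma, applied term by term, yields $\mathbb E[e^{2\theta W^\pm}]\le e^{\theta^2b/2}$. The claim follows from $g(X_1)\le1$ and the Cauchy–Schwarz inequality. ∎

**Lemma 15.** *For $U=2\lceil\sqrt k\,\rceil$, we have $\mathbb E[e^{W/(2U)}]\le2$.*

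The main step is to show that, from any node, the expected remaining weight of the chain is at most $U$. The proof is in Appendix B.

*Proof of Theorem 10.* Apply Lemma 13 twice, each time with a rational $\beta$ of polynomial encoding length.

First choose $\beta$ so that $\theta$ lies between $\frac12\sqrt{(\ln k)/b}$ and $\sqrt{(\ln k)/b}$. By Lemma 14, all paths have rounded weight at most

$$\frac{\ln k}\theta+1+\frac{\theta b}2\le1+\frac52\sqrt{b\ln k}.$$

Then choose $\beta$ so that $1/(4U)\le\theta\le1/(2U)$. By Lemma 15, all paths have rounded weight at most $4U\ln(2k)$.

Return the better of the two solutions. The guarantee follows from (3) and $L\le\mathrm{OPT}$. ∎

## 6 Conclusion

We have shown that MinMaxDP and TMO are polynomially hard to approximate in DAGs, so the logarithmic guarantee of [3] cannot extend to these graphs unless P = NP. For MLBA, we determined the optimal exponent in the number of layers. The following questions remain open.

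- For MLBA, the optimal exponent of $k$ lies between $1/3$ and $1/2$, assuming NP $\ne$ ZPP. What is its value?
- Does MinMaxDP have a $k^{1-\varepsilon}$-approximation on all DAGs for some $\varepsilon>0$? Our algorithm relies on every node being covered and does not apply to general DAGs.
- Can the reduction of Theorem 8 be derandomised without losing in the exponent?

# Appendix

## A The randomised reduction – Proof of Lemma 9

The switches do not depend on the shuffles, and there are at most $4^{nT}$ runs. Fix one of them, and let $x^j$ be the assignment it selects in round $j$.

For $u\in B$, put $a_{j,u}=\langle r_u,Mx^j-\mathbf 1\rangle$. By (1), this is the value at $z_u$ of a nonzero polynomial of degree less than $q$. In each round, fewer than $q$ of these values therefore vanish. The ideal effect of steps 1–3 on a coin at position $u$ is

$$\kappa_{j,u}(c)=\rho_{j,u}^{-1}\big(\rho_{j,u}(c)+a_{j,u}\big).$$

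**The potential.** We track the tokens that start at positions with $|u|\le K/2$. Their number $J$ satisfies $J\ge Kp\ge K^2$. A tracked token is *live* as long as it has ended every round in the zone. Since tests do not move tokens out of the zone, a token ceases to be live only by stepping to position $\pm(K+1)$.

Give a live token at position $u$ the potential $u^2$, and every other tracked token the potential $(K+1)^2$. Let $\Phi_j$ be the total potential after round $j$. Then $\Phi_0\le JK^2/4$. If $\Phi_T<JK^2$, some token is live at the end and has paid $T$.

**One round.** Let $R_{j,u}$ be the set of coins of the live tokens at position $u$ when round $j$ begins, and put

$$Y_{j,u}=\sum_{c\in R_{j,u}}\chi(\kappa_{j,u}(c)).$$

If all tokens moved ideally, the potential would increase by at most $J+\sum_{u\in B}2uY_{j,u}$. Three contributions can be bounded directly.

*Tokens that do not move ideally.* By Lemma 4, there are at most $n(2K+1)\le3nK$ of these in the zone. If such a token begins the round at $u$, its new position has absolute value at most $|u|+n+1$, while its ideal new position has absolute value at least $|u|-1$. Both values are at most $K+1$. Its potential thus exceeds the ideal one by at most $2(K+1)(n+2)\le12nK$. The total excess is at most $36n^2K^2\le36n^2J$.

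*Positions with $a_{j,u}=0$.* There are fewer than $q$ of them, and each satisfies $|2uY_{j,u}|\le2Kp\le2J$. They contribute at most $2qJ$.

*Conditional means.* Let $a_{j,u}\ne0$, and let $\bar Y_{j,u}$ be the expectation of $Y_{j,u}$ given the shuffles of all earlier rounds. These shuffles determine $R_{j,u}$, and $\kappa_{j,u}(c)$ is uniform in $\mathbb F_p\setminus\{c\}$. Hence $\chi(\kappa_{j,u}(c))$ has mean $(1-\chi(c))/(p-1)$, so that $0\le\bar Y_{j,u}\le2p/(p-1)\le3$. The terms $2u\bar Y_{j,u}$ sum to at most $3K\cdot6K\le18J$.

We have $1+36n^2+2q+18\le60N^2$ and $60N^2T\le K^2/5$. Summing over all rounds therefore gives

$$\Phi_T\le\frac{JK^2}4+\frac{JK^2}5+Y,\qquad\text{where}\quad Y=\sum_{j,u:\ a_{j,u}\ne0}2u\,(Y_{j,u}-\bar Y_{j,u}). \tag{5}$$

**Concentration.** We use Maurey's martingale for random permutations [14]. Reveal the values $\rho_{j,u}(c)$ one at a time, ordered first by $j$, then by $u$, and then by $c$.

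Replacing $\rho_{j,u}$ by $\rho_{j,u}\circ(c\ c')$ conjugates $\kappa_{j,u}$ by the transposition $(c\ c')$. This changes $\kappa_{j,u}$ on at most four arguments, and hence changes $Y_{j,u}$ by at most $8$. For any two possible values of the next revealed entry, the corresponding completions of $\rho_{j,u}$ are in bijection through such transpositions. So while $\rho_{j,u}$ is being revealed, the conditional expectation of $Y_{j,u}$ changes by at most $8$ per step.

It follows that $Y$ is a sum of at most $3TKp$ martingale differences, each at most $16K$ in absolute value. Since $JK^2/4\ge K^3p/4$, Azuma's inequality gives

$$\Pr\Big[Y\ge\frac{JK^2}4\Big]\le\exp\Big(-\frac{K^6p^2/16}{2\cdot3TKp\cdot256K^2}\Big)=\exp\Big(-\frac{K^3p}{24576\,T}\Big)\le e^{-3nT}.$$

The last step uses $K^3p\ge K^4\ge90000N^4T^2$.

By the union bound, with probability at least $1-(4/e^3)^{nT}\ge3/4$, every run has $Y<JK^2/4$. In that case, (5) gives $\Phi_T<JK^2$ for every run. ∎

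## B The bound in the number of paths – Proof of Lemma 15

For $v\in V_i$, let $h(v)=\mathbb E[\hat w(X_i)+\dots+\hat w(X_b)\mid X_i=v]$, and put $f=h-g$. Then $f=0$ on $V_b$. For $u\notin V_b$, the first identity in (4) gives

$$f(u)=\sum_vy_{uv}\big(f(v)+g(v)-g(u,v)\big). \tag{6}$$

Let $H=\lceil\sqrt k\,\rceil$ and $\Psi(j)=H^2-\max\{H-j,0\}^2$. We write $f(S)=\sum_{v\in S}f(v)$, and similarly for $h$.

**Claim 16.** *Every set $S\subseteq V_i$ satisfies $f(S)\le\Psi(|S|)$.*

*Proof.* We use backward induction on $i$. The case $i=b$ is clear. Let $i<b$ and $j=|S|$.

If $j\ge H$, then the uniform marginals give

$$f(S)\le h(V_i)\le\sum_v\hat w(v)=\sum_P\lambda_P\,\hat w(P)\le k\le\Psi(j).$$

Now let $j<H$. For $v\in V_{i+1}$, put $\mu_v=\sum_{u\in S}y_{uv}\in[0,1]$. These values sum to $j$. The quantity $\sum_{u\in S}y_{uv}(g(v)-g(u,v))$ is at most $\mu_v$. By the second identity in (4), it equals the negative of the same sum over $u\in V_i\setminus S$, so it is also at most $1-\mu_v$. Summing (6) over $S$ yields

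$$f(S)\le\sum_v\mu_vf(v)+\sum_v\min\{\mu_v,1-\mu_v\}.$$

Draw $\xi$ uniformly from $[0,1]$, and let $R=\{v\in V_{i+1}:\mu_v>\xi\}$. Then $\mathbb E|R|=j$, and the first sum equals $\mathbb E[f(R)]$.

Let $R^*$ consist of $j$ nodes with the largest values $\mu_v$. One of $R$ and $R^*$ always contains the other, so $|R\,\triangle\,R^*|=\big||R|-j\big|$. Each $v$ lies in $R\,\triangle\,R^*$ with probability $\mu_v$ or $1-\mu_v$. Hence the second sum is at most $\mathbb E\big||R|-j\big|$. By induction,

$$f(S)\le\mathbb E\Big[\Psi(|R|)+\big||R|-j\big|\Big].$$

The increment $\Psi(\ell)-\Psi(\ell-1)$ is at least $2(H-j)+1$ for $\ell\le j$, and at most $2(H-j)-1$ for $\ell>j$. Therefore, for every integer $\ell\ge0$,

$$\Psi(\ell)+|\ell-j|\le\Psi(j)+2(H-j)(\ell-j).$$

Taking $\ell=|R|$ and using $\mathbb E|R|=j$ gives $f(S)\le\Psi(j)$. ∎

Applied to singletons, the claim gives $h(v)\le\Psi(1)+1=2H=U$ for every node $v$. We finish with the moment argument of Khas'minskii [10]. For every integer $a\ge1$,

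$$W^a\le a!\sum_{i_1\le\dots\le i_a}\hat w(X_{i_1})\cdots\hat w(X_{i_a}).$$

Given the chain up to time $i_{a-1}$, the sum of $\hat w(X_{i_a})$ over $i_a\ge i_{a-1}$ has expectation $h(X_{i_{a-1}})\le U$. Removing the factors one at a time in this way shows that $\mathbb E[W^a]\le a!\,U^a$. Hence $\mathbb E[e^{W/(2U)}]\le\sum_{a\ge0}2^{-a}=2$. ∎
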